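# Invariance of arbitrary closed sets for jump-diffusion SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic, pointwise, necessary and sufficient condition for an arbitrary closed subset of a Hilbert space to be invariant for a semilinear jump-diffusion SPDE with locally Lipschitz coefficients. The set need not be convex, locally compact or preserved by the semigroup, and the volatility need not be differentiable. We also determine for which closed convex sets first-order boundary conditions characterize invariance. These sets include all polyhedric sets and all cones covered by Tappe's sufficient conditions.

## 1. Setting and known results

Let $H$ be a separable real Hilbert space with norm $|\cdot|$. We consider

$$dX_t=(AX_t+\alpha(X_t))\,dt+\sum_{j\ge1}\sigma^j(X_t)\,dW^j_t+\int_E\gamma(X_{t-},e)\,\tilde N(dt,de)\tag{1}$$

under the standing assumptions of [T24]:

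- $A$ generates a $C_0$-semigroup with $\|S_t\|\le e^{\beta t}$.
- The $W^j$ are independent Brownian motions. $\tilde N$ is an independent compensated Poisson random measure with $\sigma$-finite intensity $F$ on a countably generated space $E$. The filtration satisfies the usual conditions.
- The maps $\alpha:H\to H$, $\sigma:H\to\ell^2(H)$ and $\gamma:H\to L^2(F;H)$ are Lipschitz on bounded sets and have linear growth.

We write $\|\cdot\|$ for the norms of $\ell^2(H)$ and $L^2(F;H)$, and $\tau W_t=\sum_j\tau^jW_t^j$ for $\tau\in\ell^2(H)$.

For each starting point, (1) has a unique càdlàg mild solution, and $\mathbb E\sup_{t\le T}|X_t|^2<\infty$ (see [FTT, MPR]). Throughout, $K\subset H$ is nonempty and closed, and $d$ is the distance to $K$. We call $K$ *invariant* if every solution starting in $K$ stays in $K$ almost surely. The *jump condition* is

$$h+\gamma(h,e)\in K\quad\text{for $F$-a.e. }e,\text{ for every }h\in K.\tag{J}$$

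Our starting point is the following result.

**Tappe's theorem** [T24, Theorem 5.1]. *Let $K=\{h:\langle\nu,h\rangle\ge0\text{ for all }\nu\in G\}$. Assume that $S_tK\subset K$ for all $t$, and that $(K,G)$ is "approximately generated by an unconditional Schauder basis" in the sense of [T24, Section 2]. Suppose that (J) holds and that*

$$\langle\nu,\sigma^j(h)\rangle=0\ \ (j\ge1),\qquad\int_E\langle\nu,\gamma(h,e)\rangle F(de)\le\langle\nu,\alpha(h)\rangle\tag{2}$$

*whenever $\nu\in G$, $h\in K$ and $\langle\nu,h\rangle=0$. Then $K$ is invariant.*

These conditions are necessary if the semigroup is "local" [T24, Theorem 5.2]. The best other results known to me are the following.

- Tappe [T17] characterizes invariance of $S$-invariant cones generated exactly by an unconditional Schauder basis.
- Nakayama [N] and Nakayama–Tappe [NT] treat arbitrary closed sets, without jumps and with smooth volatility.
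- Abi Jaber–Tappe [AT] give a characterization by normal vectors. They assume that $A=0$, there are no jumps, closed bounded subsets of $K$ are compact, and $\sigma$ or $\sigma\sigma^*$ is $C^2$. They allow non-Lipschitz coefficients, which we do not.
- For Lipschitz coefficients without jumps, Goreac [G] has a criterion that is not deterministic: it is a tangency condition on all $K$-valued square-integrable random variables. Buckdahn–Quincampoix–Tessitore [BQT] give a necessary condition for convex sets, which is sufficient in special cases.
- For finite-dimensional diffusions, the characterization by second-order normals is due to Bardi–Goatin [BG] and Bardi–Jensen [BJ]. See [AJ] for finite-dimensional jump-diffusions.

## 2. New results

### Arbitrary closed sets

**Definition.** Let $h\in K$, $a\in\mathbb R$, $\nu\in H$, and let $M$ be a bounded self-adjoint operator. We call $(a,\nu,M)$ an *$S$-normal at $h$* if there are vectors $\nu_t$, with $\nu_0=\nu=\lim_{t\downarrow0}\nu_t$, such that for every $\varepsilon>0$ there is $\rho>0$ with

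$$at+\langle\nu_t,v\rangle+\tfrac12\langle Mv,v\rangle\ge-\varepsilon(t+|v|^2)\quad\text{whenever }0\le t\le\rho,\ |v|\le\rho,\ S_th+v\in K.\tag{3}$$

If (3) is required only for $t=0$, we call $(\nu,M)$ a *second-order normal at $h$*. This is the classical notion, with inward orientation.

In either case, (3) for small $v$ and Cauchy–Schwarz for large $v$ give

$$\langle\nu,v\rangle\ge-C|v|^2\qquad(v\in K-h).\tag{4}$$

So under (J) the integral in the next theorem is well defined in $(-\infty,\infty]$.

**Theorem A.** *A closed set $K$ is invariant for (1) if and only if (J) holds and, for every $h\in K$ and every $S$-normal $(a,\nu,M)$ at $h$,*

$$\int_E\langle\nu,\gamma(h,e)\rangle F(de)\le a+\langle\nu,\alpha(h)\rangle+\frac12\sum_j\langle M\sigma^j(h),\sigma^j(h)\rangle.\tag{N}$$

**Corollary 1.** *Let $K$ be closed with $S_tK\subset K$ for all $t$. Suppose that (J) holds, and that (N) holds with $a=0$ for all second-order normals. Then $K$ is invariant. If $A=0$, these conditions are also necessary.*

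*Proof.* Let $(a,\nu,M)$ be an $S$-normal. Taking $v=0$ in (3) gives $a\ge0$. Taking $t=0$ shows that $(\nu,M)$ is a second-order normal. Hence (N) holds. If $A=0$, every second-order normal $(\nu,M)$ gives the $S$-normal $(0,\nu,M)$. ∎

### Convex sets

Let $K$ be closed and convex. We call $(h,\nu)$ a *normal pair* if $h\in K$ and $\langle\nu,y-h\rangle\ge0$ for all $y\in K$. For a cone, this means that $\nu$ is in the dual cone and $\langle\nu,h\rangle=0$. Put

$$\ell(h,\nu)=\liminf_{t\downarrow0}\frac{\langle\nu,S_th-h\rangle}t,\qquad\mathcal R(h)=\bigcup_{\lambda>0}\lambda(K-h),\qquad\mathcal T(h,\nu)=\overline{\mathcal R(h)\cap\nu^\perp}.$$

Here $\ell\in[-\infty,\infty]$, and $\mathcal T(h,\nu)$ is a closed convex cone. Consider the following conditions, each required for all normal pairs and all $j$:

$$\int_E\langle\nu,\gamma(h,e)\rangle F(de)\le\ell(h,\nu)+\langle\nu,\alpha(h)\rangle,\tag{D}$$

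$$\langle\nu,\sigma^j(h)\rangle=0,\tag{P}$$

$$\pm\sigma^j(h)\in\mathcal T(h,\nu).\tag{T}$$

A *parallel field* is a map $\varsigma:H\to H$, Lipschitz on bounded sets and of linear growth, with $\langle\nu,\varsigma(h)\rangle=0$ for all normal pairs. We call $K$ *flat* if $\varsigma(h)\in\mathcal T(h,\nu)$ for all parallel fields and all normal pairs. Following Mignot [M] and Haraux [Ha], $K$ is *polyhedric* if $\overline{\mathcal R(h)}\cap\nu^\perp=\mathcal T(h,\nu)$ for all normal pairs.

**Theorem B.** *Let $K$ be closed and convex. We do not assume $S_tK\subset K$.*

**(a)** *Invariance implies (J), (D) and (P).*

**(b)** *Conditions (J), (D) and (T) imply invariance.*

**(c)** *The following are equivalent:*

1. *$K$ is flat.*
2. *For every equation (1), invariance of $K$ is equivalent to (J), (D) and (P).*
3. *$K$ is invariant for $dX=\varsigma(X)\,dW^1$, for every parallel field $\varsigma$.*

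**(d)** *The following sets are flat:*

- *every polyhedric set;*
- *every closed convex cone that makes $H$ a vector lattice with $|x^+|\le C|x|$, such as the nonnegative functions in $L^2$, $H^1$ or $H_0^1$;*
- *every cone approximately generated by an unconditional Schauder basis.*

Theorem A removes every hypothesis on $K$ in Tappe's theorem except closedness, and replaces sufficiency by equivalence. Theorem B gives a first-order equivalence on the largest class of convex sets for which it can hold. This class contains Tappe's cones, and neither locality of the semigroup nor $S_tK\subset K$ is needed. Section 7 shows that (2) is not necessary even for the positive cone of $L^2$, and is not sufficient for general cones.

**Credit for methods.** The use of the squared distance is classical in viability theory [BPQR]. Lemma 5 is a variant of the Borwein–Preiss principle [BP]. Adapting that principle to a semigroup is an idea from work of Zhou [Z] and Tang–Zhou [TZ] on HJB equations. The lattice argument in (d) is essentially that of [M, Ha].

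### Reduction to contractions

Replace $(A,\alpha)$ by $(A-\beta,\alpha+\beta\,\mathrm{id})$. The solutions do not change. In (3), the vector $v$ representing a given point of $K$ becomes $v+\beta th+o(t)$. So $S$-normals correspond through $a\mapsto a-\beta\langle\nu,h\rangle$. Similarly, $\ell$ becomes $\ell-\beta\langle\nu,h\rangle$. Thus (N) and (D) are unchanged.

**In Sections 3–6 we therefore assume $\|S_t\|\le1$.**

## 3. Necessity in Theorem A

Let $X_0=h$ and $V_t=X_t-S_th$. In this section $\alpha,\sigma,\gamma$ are evaluated at $h$ unless another argument is shown. Put

$$L_t=t\alpha+\sigma W_t+\int_0^t\!\!\int_E\gamma\,d\tilde N,\qquad R_t=V_t-L_t.$$

By dominated convergence, $\sup_{s\le t}\mathbb E\|S_{t-s}\sigma(X_s)-\sigma(h)\|^2\to0$ as $t\downarrow0$. The same holds for $\alpha$ and $\gamma$. The mild formula and the Itô isometry therefore give

$$|\mathbb ER_t|=o(t),\qquad\mathbb E|R_t|^2=o(t),\qquad|\mathbb EL_t|+\mathbb E|L_t|^2=O(t).\tag{5}$$

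**Lemma 2.** *Let $\Phi\in C^2(H)$ have a bounded, uniformly continuous second derivative, and let $\Phi(0)=0$. Then*

$$\lim_{t\downarrow0}\frac{\mathbb E\Phi(V_t)}t=\langle\nabla\Phi(0),\alpha\rangle+\frac12\sum_j\langle D^2\Phi(0)\sigma^j,\sigma^j\rangle+\int_E\big(\Phi(\gamma)-\langle\nabla\Phi(0),\gamma\rangle\big)\,dF.$$

*Proof.* For the Lévy process $L_t$ in place of $V_t$, this follows from Itô's formula. Moreover,

$$|\Phi(V_t)-\Phi(L_t)-\langle\nabla\Phi(0),R_t\rangle|\le C(|L_t|+|R_t|)|R_t|.$$

So $\mathbb E\Phi(V_t)-\mathbb E\Phi(L_t)=o(t)$ by (5). ∎

**Proposition 3.** *If $K$ is invariant, then (J) and (N) hold. Inequality (N) holds even if (3) is assumed only for $t\in\{0\}\cup\{t_k\}$, where $0<t_k\downarrow0$.*

*Proof.* Let $h\in K$. Let $\chi_\rho(v)\in[0,1]$ be a smooth function of $|v|^2$ that equals $1$ for $|v|\le\rho/2$ and $0$ for $|v|\ge\rho$.

Suppose $d(y)>2\rho$, and put $\Phi(v)=\chi_\rho(h+v-y)$. This function vanishes near $0$. Since $X_t\in K$, we have $\Phi(V_t)=0$ as soon as $|S_th-h|<\rho$. Lemma 2 gives $\int\Phi(\gamma)\,dF=0$. So $h+\gamma$ avoids the open ball $B(y,\rho/2)$ for $F$-a.e. $e$. Countably many such balls cover $H\setminus K$, which proves (J).

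Now take $\varepsilon,\rho$ as in (3), and put $M_\varepsilon=M+2\varepsilon I$. For $t=t_k\le\rho$,

$$0\le\mathbb E\Big[\chi_\rho(V_t)\Big((a+\varepsilon)t+\langle\nu_t,V_t\rangle+\tfrac12\langle M_\varepsilon V_t,V_t\rangle\Big)\Big].$$

By (5), $\mathbb E\chi_\rho(V_t)\to1$ and

$$|\mathbb E[\chi_\rho(V_t)V_t]|\le|\mathbb EV_t|+2\rho^{-1}\mathbb E|V_t|^2=O(t).$$

So replacing $\nu_t$ by $\nu$ costs $o(t)$. Dividing by $t$ and applying Lemma 2, we get

$$\int(1-\chi_\rho(\gamma))\langle\nu,\gamma\rangle\,dF\le a+\varepsilon+\langle\nu,\alpha\rangle+\frac12\sum_j\langle M_\varepsilon\sigma^j,\sigma^j\rangle+\frac12\int\chi_\rho(\gamma)\langle M_\varepsilon\gamma,\gamma\rangle\,dF.$$

Let $\rho\downarrow0$. The last integral tends to $0$. Fatou's lemma applies on the left, by (4) and (J). Letting $\varepsilon\downarrow0$ gives (N). ∎

## 4. A criterion in terms of the squared distance

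Let $u=d^2$, and let $\mathcal D=D(A)$ with the graph norm. Call $\tau=(\tau^1,\dots,\tau^m,0,\dots)$ *elementary* if all $\tau^j\in\mathcal D$. For $x,b\in\mathcal D$, elementary $\tau$ and a measurable $B\subset E$ with $F(B)<\infty$, define

$$\Lambda(x,b,\tau)=\limsup_{t\downarrow0}\frac{\mathbb Eu(x+tb+\tau W_t)-u(x)}t,\qquad\alpha_B(p)=\alpha(p)-\int_B\gamma(p,e)F(de),$$

$$\Theta(p)=2\langle x-p,\,b-Ax-\alpha_B(p)\rangle+\|\tau-\sigma(p)\|^2+\int_{E\setminus B}|\gamma(p,e)|^2F(de).$$

Both sufficiency proofs go through the following property.

> **(★)** For all such $x,b,\tau,B$, there are $p_k\in K$ with $|x-p_k|\to d(x)$ and $\Lambda(x,b,\tau)\le\limsup_k\Theta(p_k)$.

**Proposition 4.** *Conditions (J) and (★) imply that $K$ is invariant.*

*Proof.* Let $\mathcal C=\mathcal D\times\ell^2(\mathcal D)\times L^2(F;\mathcal D)$. Call $c=(b,\tau,g)\in\mathcal C$ *elementary* if $\tau$ is elementary and $g$ vanishes outside a set $B$ of finite measure. Such triples are dense in $\mathcal C$. Put

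$$L^c_t=tb+\tau W_t+\int_0^t\!\!\int_Eg\,d\tilde N,\qquad\Delta_t(x,c)=\frac{\mathbb Eu(x+L_t^c)-u(x)}t.$$

Use $u(x+L^c_t)\le|x-p+L_t^c|^2$ for $p\in K$, expand, and let $|x-p|\to d(x)$. This gives

$$\Delta_t(x,c)\le2d(x)|b|+t|b|^2+\|\tau\|^2+\|g\|^2.\tag{6}$$

*Step 1: an infinitesimal bound.* Let $x\in\mathcal D$, let $c$ be elementary, and put $b'=b-\int_Bg\,dF\in\mathcal D$. Then $L_t^c$ is the sum of $tb'+\tau W_t$ and an independent compound Poisson process. The function $u$ is continuous with quadratic growth. So conditioning on the number of jumps gives

$$\limsup_{t\downarrow0}\Delta_t(x,c)=\Lambda(x,b',\tau)+\int_B\big(u(x+g)-u(x)\big)\,dF.$$

Take $p_k$ from (★) for $(x,b',\tau,B)$. By (J),

$$u(x+g(e))\le|x-p_k+g(e)-\gamma(p_k,e)|^2\quad\text{for $F$-a.e. }e.$$

Expand this square, integrate over $B$, and add (★). The terms containing $\int_Bg\,dF$ and $\int_B\gamma(p_k)\,dF$ cancel. Hence

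$$\limsup_{t\downarrow0}\Delta_t(x,c)\le\limsup_k\Big(2\langle x-p_k,b-Ax-\alpha(p_k)\rangle+\|\tau-\sigma(p_k)\|^2+\|g-\gamma(p_k)\|^2\Big).\tag{7}$$

Fix $R>0$ and put

$$\mathrm{Err}(x,c)=|b-Ax-\alpha(x)|^2+\|\tau-\sigma(x)\|^2+\|g-\gamma(x)\|^2.$$

If $|x|\le R+1$, the $p_k$ eventually lie in a ball depending only on $R$ and $K$. By the Lipschitz property on that ball, the right side of (7) is at most $C_Ru(x)+2\,\mathrm{Err}(x,c)$. For $|x|>R+1$ we use (6). In both cases $\limsup_{t\downarrow0}\Delta_t(x,c)\le f(x,c)$, where

$$f(x,c)=C_Ru(x)+2\,\mathrm{Err}(x,c)+\min\{1,(|x|-R)^+\}\big(2d(x)|b|+\|\tau\|^2+\|g\|^2\big).$$

The function $f$ is continuous on $\mathcal D\times\mathcal C$ and has quadratic growth.

*Step 2: constant coefficients.* For $x\in\mathcal D$ and elementary $c$, the process $x+L^c$ takes values in $\mathcal D$. The function $t\mapsto\mathbb Eu(x+L_t^c)$ is continuous. By independence of increments, (6) and the reverse Fatou lemma, its upper right Dini derivative is at most $\mathbb Ef(x+L_t^c,c)$. This bound is continuous in $t$, so

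$$\mathbb Eu(x+L_t^c)\le u(x)+\int_0^t\mathbb Ef(x+L_s^c,c)\,ds.\tag{8}$$

*Step 3: Itô processes in $\mathcal D$.* Let $x\in\mathcal D$, and let $c_s=(b_s,\tau_s,g_s)$ be a predictable process in $L^2([0,T]\times\Omega;\mathcal C)$. Put

$$Z_t=x+\int_0^tb_s\,ds+\int_0^t\tau_s\,dW_s+\int_0^t\!\!\int_Eg_s\,d\tilde N.$$

We claim that for every stopping time $\vartheta\le T$,

$$\mathbb Eu(Z_\vartheta)\le u(x)+\mathbb E\int_0^\vartheta f(Z_s,c_s)\,ds.\tag{9}$$

First let $c$ be an adapted step process on a deterministic partition, with finitely many values, all elementary. Apply (8) conditionally on each interval of the partition. This shows that $u(Z_t)-\int_0^tf(Z_s,c_s)\,ds$ is a càdlàg supermartingale, and optional stopping gives (9).

Such step processes are dense. If $c^n\to c$ in $L^2$, Doob's inequality gives $\mathbb E\sup_{t\le T}|Z_t^n-Z_t|_{\mathcal D}^2\to0$. Since $u$ and $f$ are continuous with quadratic growth, (9) passes to the limit.

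*Step 4: the mild solution.* Let $X_0=h\in K$. For $\lambda>0$ put $J=\lambda^2(\lambda-A)^{-2}$. This is a contraction of $H$, and $J\to I$ strongly as $\lambda\to\infty$. Both $J$ and $AJ$ are bounded from $H$ to $\mathcal D$.

Apply $J$ to the mild formula, and use $S_tJ=J+\int_0^tAJS_s\,ds$ together with the stochastic Fubini theorem. This shows that $Z=JX$ is a process as in Step 3, with $x=Jh$ and

$$c_s=\big(AJX_{s-}+J\alpha(X_{s-}),\ J\sigma(X_{s-}),\ J\gamma(X_{s-})\big).$$

For almost every $s$,

$$\mathrm{Err}(Z_s,c_s)=|J\alpha(X_s)-\alpha(JX_s)|^2+\|J\sigma(X_s)-\sigma(JX_s)\|^2+\|J\gamma(X_s)-\gamma(JX_s)\|^2.$$

This tends to $0$ as $\lambda\to\infty$ and is bounded by $C(1+|X_s|^2)$.

Let $\vartheta_R=\inf\{s:|X_s|>R\}$. For $s<\vartheta_R$ we have $|Z_s|\le R$, so the last term of $f$ vanishes. Letting $\lambda\to\infty$ in (9) gives

$$\mathbb Eu(X_{t\wedge\vartheta_R})\le C_R\int_0^t\mathbb Eu(X_{s\wedge\vartheta_R})\,ds.$$

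By Gronwall's lemma, $X_{t\wedge\vartheta_R}\in K$ almost surely. Let $R\to\infty$ and use right-continuity of the paths. ∎

## 5. Sufficiency in Theorem A

Nearest points in $K$ need not exist. The following lemma replaces them.

**Lemma 5.** *Let $\psi:[0,T]\times K\to\mathbb R$ be continuous and bounded below, and let $\delta>0$. There are $(t_*,p)\in[0,T]\times K$ and $w\in H$ such that $|w|\le1$, $\psi(t_*,p)\le\inf\psi+\delta$, and*

$$\psi(t_*+s,S_sp+v)-\psi(t_*,p)+2\delta\langle S_sw,v\rangle+\delta|v|^2\ge0$$

*whenever $0\le s\le T-t_*$ and $S_sp+v\in K$.*

*Proof.* Put $\psi_0=\psi$, $t_0=0$ and $\eta_i=\delta8^{-i}/2$. Write $m_i$ for the infimum of $\psi_i$ on $[t_i,T]\times K$. For $i\ge1$, choose $(t_i,y_i)\in[t_{i-1},T]\times K$ with $\psi_{i-1}(t_i,y_i)\le m_{i-1}+\eta_i$, and set

$$\psi_i(t,y)=\psi_{i-1}(t,y)+\delta2^{-i}|y-S_{t-t_i}y_i|^2\qquad(t\ge t_i).$$

Then $m_{i-1}\le m_i\le m_{i-1}+\eta_i$. So $m_i\uparrow m_\infty\le m_0+\delta$, and $t_i$ increases to some $t_*$. Evaluating $\psi_i-\psi_{i-1}$ at $(t_{i+1},y_{i+1})$ gives

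$$\delta2^{-i}|y_{i+1}-S_{t_{i+1}-t_i}y_i|^2\le m_i+\eta_{i+1}-m_{i-1}\le\delta8^{-i}.$$

Since $S$ is contractive, it follows that $|y_k-S_{t_k-t_i}y_i|\le2^{1-i}$ for $k>i$. For fixed $i$, the vectors $S_{t_k-t_i}y_i$ converge as $k\to\infty$. Hence $(y_k)$ is Cauchy, with a limit $p\in K$. The vectors $w_i=p-S_{t_*-t_i}y_i$ satisfy $|w_i|\le1$.

For each $i$,

$$\psi_i(t_*,p)=\lim_k\psi_i(t_k,y_k)\le\lim_k\psi_{k-1}(t_k,y_k)=m_\infty.$$

On the other hand, $\psi_\infty=\sup_i\psi_i\ge m_\infty$ on $[t_*,T]\times K$. So $(t_*,p)$ minimizes $\psi_\infty$ on that set, and $\psi(t_*,p)\le m_0+\delta$.

Finally, for $y=S_sp+v$,

$$|y-S_{t_*+s-t_i}y_i|^2=|S_sw_i+v|^2\le|w_i|^2+2\langle S_sw_i,v\rangle+|v|^2.$$

The claim follows with $w=\sum_i2^{-i}w_i$. ∎

**Proposition 6.** *Conditions (J) and (N) imply (★).*

*Proof.* Fix $x,b,\tau,B$, and regard $\tau$ as a linear map $\mathbb R^m\to H$ with range in $\mathcal D$. Here $W$ denotes $(W^1,\dots,W^m)$. By (6), $\Lambda=\Lambda(x,b,\tau)<\infty$, and we may assume $\Lambda>-\infty$.

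Fix $\mu<\Lambda$ and $\kappa>0$. There is a sequence of times $T\downarrow0$ with

$$\mathbb Eu(x+Tb+\tau W_T)>u(x)+\mu T.\tag{10}$$

Along this sequence we shall find $p_T\in K$ with

$$|x-p_T|\to d(x),\qquad\mu-2m\kappa\le\Theta(p_T)+o(1).\tag{11}$$

A diagonal choice with $\mu\uparrow\Lambda$ and $\kappa\downarrow0$ then gives (★).

*Step 1: a test function.* For $0\le t\le T\le1$ and $z\in\mathbb R^m$, put

$$\xi(t,z)=x+tb+\tau z,\qquad\varphi(t,z)=\mathbb Eu\big(\xi(T,z+W_{T-t})\big)-\mu(T-t)-\kappa|z|^2.$$

The function $\varphi$ is continuous. For $t<T$ it is smooth and satisfies

$$\partial_t\varphi+\tfrac12\Delta_z\varphi=\mu-m\kappa.\tag{12}$$

For $|z|\le1$ and $y\in K$, let $\Psi(t,z,y)=|y-\xi(t,z)|^2-\varphi(t,z)$. Then $\Psi(T,\cdot,\cdot)\ge0$, while $\inf_y\Psi(0,0,y)<0$ by (10). The inequality $|u(y)-u(y')|\le|y-y'|(d(y)+d(y'))$ gives

$$\Psi(t,z,y)\ge\Big(|y-\xi(t,z)|^2-u(\xi(t,z))\Big)+\kappa|z|^2-C\sqrt T,\tag{13}$$

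with $C$ independent of $T$. The bracket is nonnegative.

Apply Lemma 5 to the continuous function $\psi(t,y)=\min_{|z|\le1}\Psi(t,z,y)$, with $0<\delta<\min\{T,-\inf\psi\}$. We obtain $t_*$, $p=p_T$ and $w$. Choose $z_*$ with $\Psi(t_*,z_*,p)=\psi(t_*,p)<0$, and put $\xi_*=\xi(t_*,z_*)$. Then $t_*<T$. By (13), as $T\downarrow0$,

$$z_*\to0,\qquad\xi_*\to x\text{ in }\mathcal D,\qquad|x-p_T|\to d(x).\tag{14}$$

Fix $T$ so small that $|z_*|<1$.

*Step 2: an $S$-normal at $p$.* Put $r=p-\xi_*$. Suppose $0\le s\le T-t_*$, $|z_*+\zeta|\le1$ and $S_sp+v\in K$. Lemma 5 gives

$$\Psi(t_*+s,z_*+\zeta,S_sp+v)-\Psi(t_*,z_*,p)+2\delta\langle S_sw,v\rangle+\delta|v|^2\ge0.\tag{15}$$

Since $\xi_*\in D(A)$,

$$S_sp+v-\xi(t_*+s,z_*+\zeta)=S_sr+(v-\tau\zeta)+s(A\xi_*-b)+o(s).$$

We have $|S_sr|\le|r|$. So, as $(s,\zeta,v)\to0$, the squared norm of this vector is at most

$$|r|^2+2\langle S_sr,v-\tau\zeta\rangle+|v-\tau\zeta|^2+2s\langle r,A\xi_*-b\rangle+o(s).$$

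Evaluate all derivatives of $\varphi$ at $(t_*,z_*)$, write $Q=D_z^2\varphi$, and put

$$a=2\langle r,A\xi_*-b\rangle-\partial_t\varphi,\qquad q(\zeta,v)=|v-\tau\zeta|^2+\delta|v|^2-\tfrac12Q\zeta\cdot\zeta.$$

Taylor's formula for $\varphi$ turns (15) into

$$as+2\langle S_s(r+\delta w),v\rangle-(2\tau^*S_sr+\nabla_z\varphi)\cdot\zeta+q(\zeta,v)\ge-o(s+|\zeta|^2).\tag{16}$$

Take $s=0$ and $v=0$. Since $\zeta$ is free, we get $\nabla_z\varphi=-2\tau^*r$ and $\tau^*\tau-Q/2\ge0$. So

$$\Pi=(\tau^*\tau-Q/2+\kappa I)^{-1}\tau^*$$

is a bounded operator $H\to\mathbb R^m$, and $\Pi v$ minimizes $\zeta\mapsto q(\zeta,v)+\kappa|\zeta|^2$. Define a bounded self-adjoint $M$ by $\frac12\langle Mv,v\rangle=q(\Pi v,v)$. Then

$$\tfrac12\langle Mv,v\rangle\le q(\zeta,v)+\kappa|\zeta|^2\qquad(\zeta\in\mathbb R^m,\ v\in H).\tag{17}$$

Substituting $\zeta=\Pi v$ in (16) shows that $(a,\nu,M)$ is an $S$-normal at $p$, with

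$$\nu=2(r+\delta w),\qquad\nu_s=S_s\nu-2\Pi^*\tau^*(S_sr-r).$$

*Step 3: applying (N).* In (17) take $v=\sigma^j(p)$. Let $\zeta$ be the $j$-th unit vector if $j\le m$, and let $\zeta=0$ otherwise. Summing over $j$ gives

$$\frac12\sum_j\langle M\sigma^j(p),\sigma^j(p)\rangle\le\|\sigma(p)-\tau\|^2+\delta\|\sigma(p)\|^2-\tfrac12\Delta_z\varphi+m\kappa.$$

With $s=0$ and $\zeta=0$, (15) says that $\langle\nu,v\rangle\ge-(1+\delta)|v|^2$ for all $v\in K-p$. So by (J),

$$\int_E\langle\nu,\gamma(p)\rangle\,dF\ge\int_B\langle\nu,\gamma(p)\rangle\,dF-(1+\delta)\int_{E\setminus B}|\gamma(p)|^2\,dF.$$

Insert these two bounds in (N) and use (12):

$$\begin{aligned}\mu-2m\kappa\le{}&2\langle\xi_*-p,\,b-A\xi_*-\alpha_B(p)\rangle+\|\tau-\sigma(p)\|^2+\int_{E\setminus B}|\gamma(p)|^2\,dF\\&+\delta\big(2|\alpha_B(p)|+\|\sigma(p)\|^2+\|\gamma(p)\|^2\big).\end{aligned}$$

By (14), the points $p=p_T$ stay bounded, $\xi_*\to x$ and $A\xi_*\to Ax$. Since $\delta<T$, the right side is $\Theta(p_T)+o(1)$. This proves (11). ∎

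Propositions 3, 4 and 6 prove Theorem A.

## 6. Proof of Theorem B

Let $P$ be the metric projection onto $K$. It is continuous. The normal pairs are exactly the pairs $(Px,Px-x)$ with $x\in H$.

For $x\in\mathcal D$, put $p=Px$ and $\nu=p-x$. Contractivity gives $\langle\nu,S_t\nu-\nu\rangle\le0$, so $\langle\nu,S_tp-p\rangle\le\langle\nu,S_tx-x\rangle$. Hence

$$\ell(p,\nu)\le\langle\nu,Ax\rangle<\infty.\tag{18}$$

**(a)** Condition (J) holds by Proposition 3. Let $(h,\nu)$ be a normal pair. If $\ell(h,\nu)=\infty$, then (D) is trivial. Otherwise take a real $a>\ell(h,\nu)$, and times $t_k\downarrow0$ with $\langle\nu,S_{t_k}h-h\rangle\le at_k$.

If $t\in\{0\}\cup\{t_k\}$ and $S_th+v\in K$, then $\theta:=at+\langle\nu,v\rangle\ge0$. So for fixed $\lambda\ge0$ and small $(t,v)$,

$$\theta-\tfrac\lambda2\langle\nu,v\rangle^2\ge\theta-\lambda\theta^2-\lambda a^2t^2\ge-\lambda a^2t^2.$$

Thus Proposition 3 applies to $(a,\nu,-\lambda\,\nu\otimes\nu)$ and gives

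$$0\le\int_E\langle\nu,\gamma(h)\rangle\,dF\le a+\langle\nu,\alpha(h)\rangle-\frac\lambda2\sum_j\langle\nu,\sigma^j(h)\rangle^2.$$

Taking $\lambda=0$ and $a\downarrow\ell(h,\nu)$ gives (D). Letting $\lambda\to\infty$ gives $\langle\nu,\sigma^j(h)\rangle=0$ whenever $\ell(h,\nu)<\infty$. By (18), $\langle Px-x,\sigma^j(Px)\rangle=0$ for all $x\in\mathcal D$. By density and continuity this holds for all $x\in H$, which is (P).

**(b)** We verify (★) with $p_k=p=Px$. Put $\nu=p-x$, $\mathcal T=\mathcal T(p,\nu)$ and $\Gamma=(K-p)\cap\nu^\perp$. For every $w\in H$,

$$u(x+w)\le\inf_{v\in\Gamma}|x-p+w-v|^2=u(x)+2\langle x-p,w\rangle+\operatorname{dist}(w,\Gamma)^2.$$

Take $w=tb+\sqrt t\,\tau W_1$. As $t\downarrow0$, the convex sets $t^{-1/2}\Gamma$ increase, and their union is dense in $\mathcal T$. Therefore

$$t^{-1}\operatorname{dist}(w,\Gamma)^2\to\operatorname{dist}(\tau W_1,\mathcal T)^2.$$

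For $t\le1$ the left side is at most $(|b|+|\tau W_1|)^2$, so dominated convergence applies. By (T), $\mathcal T$ contains the closed span of the $\sigma^j(p)$. Hence $\sigma(p)W_1\in\mathcal T$ almost surely, and

$$\Lambda(x,b,\tau)\le2\langle x-p,b\rangle+\|\tau-\sigma(p)\|^2.$$

By (J), $\langle\nu,\gamma(p,e)\rangle\ge0$ for $F$-a.e. $e$. With (18) and (D), this gives $\langle\nu,Ax+\alpha_B(p)\rangle\ge0$. So $\Lambda(x,b,\tau)\le\Theta(p)$, and Proposition 4 applies.

**(c)** *1 ⇒ 2.* Under (P), the fields $\pm\sigma^j$ are parallel, so flatness gives (T). Now use (a) and (b).

*2 ⇒ 3.* The equation in statement 3 satisfies (J), (D) and (P).

*3 ⇒ 1.* Let $\varsigma$ be parallel and $(h,\nu)$ a normal pair. Start the equation in statement 3 at $h$. The variable $\langle\nu,X_t-h\rangle$ is nonnegative with mean zero, so it vanishes. Hence $t^{-1/2}(X_t-h)\in\mathcal T(h,\nu)$ almost surely. By (5), these variables converge in law to $\varsigma(h)W_1^1$. Since $\mathcal T(h,\nu)$ is a closed cone, it contains $\varsigma(h)$.

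**(d)** A parallel field satisfies $\varsigma(h)\in\overline{\mathcal R(h)}$, by the bipolar theorem. It also satisfies $\varsigma(h)\in\nu^\perp$. So polyhedric sets are flat.

Next let $K$ be a lattice cone as in the statement. We show that it is polyhedric. Let $v\perp\nu$ be the limit of $v_k=\lambda_k(y_k-h)$, with $y_k\in K$ and $\lambda_k>0$. Then $0\le v_k^-\le\lambda_kh$, so $-v_k^-\in\mathcal R(h)\cap\nu^\perp$. The sequence $(v_k^-)$ is bounded, so a subsequence converges weakly to some $w$. Closed convex sets are weakly closed, hence $-w\in\mathcal T(h,\nu)$. Also $v+w$ is the weak limit of $v_k^+$, so $v+w\in K\cap\nu^\perp\subset\mathcal T(h,\nu)$. Adding the two gives $v\in\mathcal T(h,\nu)$.

Finally, let $(K,G)$ be approximately generated by an unconditional Schauder basis. For a parallel field $\varsigma$, the equation $dX=\varsigma(X)\,dW^1$ satisfies (J) and (2). Tappe's theorem therefore gives statement 3 of (c). This is the only place where we use that theorem. ∎

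## 7. Explicit criteria

### 7.1 A nonlocal generator

Let $H=L^2(\mathbb R^n)$, $K=\{h\ge0\}$ and $A=-(-\Delta)^s$ with $0<s<1$. By [BGe] and scaling, the convolution kernel $k_t$ of $S_t$ satisfies

$$k_t(z)/t\le C|z|^{-n-2s},\qquad\lim_{t\downarrow0}k_t(z)/t=c_{n,s}|z|^{-n-2s}\qquad(z\ne0),$$

with $c_{n,s}>0$. For $h\ge0$, put

$$\mathcal Ih(\xi)=c_{n,s}\int h(\eta)|\xi-\eta|^{-n-2s}\,d\eta\in[0,\infty].$$

**Corollary 7.** *The cone $K$ is invariant if and only if (J) holds and, for every $h\in K$,*

$$\sigma^j(h)=0\ \ (j\ge1)\quad\text{and}\quad\int_E\gamma(h,e)F(de)\le\alpha(h)+\mathcal Ih\qquad\text{a.e. on }\{h=0\}.$$

*Proof.* The normal pairs are the pairs $h,\nu\ge0$ with $h\nu=0$. For these, $\ell(h,\nu)=\int\nu\,\mathcal Ih$. This follows from dominated convergence if the integral is finite, and from Fatou's lemma otherwise.

The stated conditions give (P) and (D) by Tonelli's theorem. For the converse, test (P) with indicators of finite-measure subsets of $\{h=0\}$. Test (D) with indicators of those subsets on which $\mathcal Ih$ is bounded. Since $K$ is flat, Theorem B applies. ∎

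For example, take $\gamma=0$, a single volatility $\sigma^1(h)=h$, and $\alpha(h)=-c_{n,s}\mathbf 1_{\{|z|\le1\}}*h$. Then $K$ is invariant, although the drift points outward and (2) fails.

### 7.2 Positive operators

Let $H$ be the space of self-adjoint Hilbert–Schmidt operators on a separable real Hilbert space, and let $K$ be the positive semidefinite cone. For $h\in K$ put

$$r_h(y)=\sup_{\varepsilon>0}\langle(h+\varepsilon)^{-1}y,y\rangle\in[0,\infty].$$

**Corollary 8.** *Suppose $S_tK\subset K$ for all $t$. Then $K$ is invariant if (J) holds and*

$$\int_E\langle\gamma(h,e)z,z\rangle F(de)+\sum_jr_h\big(\sigma^j(h)z\big)\le\langle\alpha(h)z,z\rangle\qquad(h\in K,\ z\in\ker h).\tag{19}$$

*If $A=0$, these conditions are also necessary.*

*Proof.* We use Corollary 1.

*Necessity.* Let $z\in\ker h$ and $R=(h+\varepsilon)^{-1}$. If $h+v\ge0$, evaluate its quadratic form at $z-Rvz$. Since $RhR\le R$, we get

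$$0\le\langle vz,z\rangle-\langle Rvz,vz\rangle+O(|v|^3).$$

So $\nu=z\otimes z$ and $\frac12\langle Mv,v\rangle=-\langle Rvz,vz\rangle$ define a second-order normal. Apply (N) and let $\varepsilon\downarrow0$.

*Sufficiency.* Let $(\nu,M)$ be a second-order normal at $h$. By convexity, $(h,\nu)$ is a normal pair. Hence $\nu=\sum_i\lambda_iz_i\otimes z_i$, with $\lambda_i>0$ and orthonormal $z_i\in\ker h$.

Let $P_0$ and $P_k$ be the spectral projections of $h$ for $\{0\}$ and $[1/k,\infty)$. Fix $j$ and write $\Sigma=\sigma^j(h)$. By (19), $r_h(\Sigma z)<\infty$ for $z\in\ker h$, which forces $P_0\Sigma P_0=0$. The operator $C_k=(P_0+\frac12P_k)\Sigma\,h^{-1}P_k$ is bounded, and

$$\Sigma_k:=C_kh+hC_k^*=P_0\Sigma P_k+P_k\Sigma P_0+P_k\Sigma P_k\to\Sigma\quad\text{in }H.$$

The operators

$$(I\pm\theta C_k)h(I\pm\theta C_k)^*=h\pm\theta\Sigma_k+\theta^2C_khC_k^*$$

lie in $K$. Insert both in (3) at $t=0$, add, divide by $2\theta^2$, and let $\theta\to0$. This gives

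$$\tfrac12\langle M\Sigma_k,\Sigma_k\rangle\ge-\langle\nu,C_khC_k^*\rangle=-\sum_i\lambda_i\langle h^{-1}P_k\Sigma z_i,\Sigma z_i\rangle\ge-\sum_i\lambda_ir_h(\Sigma z_i).$$

Let $k\to\infty$ and sum over $j$. Combining the result with (19) for $z=z_i$, weighted by $\lambda_i$, gives (N) with $a=0$. ∎

For orthonormal vectors $y,z$, let $C=\langle\cdot,y\rangle z$ and $\varsigma(h)=Ch+hC^*$. This field is parallel, because $\nu h=0$ for every normal pair. At $h=y\otimes y$ we have $r_h(\varsigma(h)z)=1$. So $K$ is not invariant for $dX=\varsigma(X)\,dW^1$. Thus the Schauder hypothesis cannot simply be deleted from Tappe's theorem, even for $2\times2$ matrices.

### 7.3 A Stratonovich criterion with jumps

The last corollary is a sufficient condition of the type in [N, NT]. It allows jumps and requires no continuity of the Stratonovich correction.

**Corollary 9.** *Let $K$ be closed and assume (J). Suppose that at each $h\in K$ every $\sigma^j$ is Fréchet differentiable, $\sum_jD\sigma^j(h)\sigma^j(h)$ converges weakly, and $\gamma(h)\in L^1(F;H)$. Put*

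$$\bar\alpha(h)=\alpha(h)-\frac12\sum_jD\sigma^j(h)\sigma^j(h)-\int_E\gamma(h)\,dF.$$

*Then $K$ is invariant if, for all $h\in K$ and all $j$,*

$$\liminf_{t\downarrow0}t^{-1}d\big(h\pm t\sigma^j(h)\big)=0,\qquad\liminf_{t\downarrow0}t^{-1}d\big(S_th+t\bar\alpha(h)\big)=0.$$

*Proof.* The first condition gives $\langle\nu,\sigma^j(h)\rangle=0$ for all second-order normals. By Corollary 1, $K$ is invariant for the ODEs $y'=\pm\sigma^j(y)$. So $K$ contains a curve

$$h+\theta\sigma^j(h)+\tfrac12\theta^2D\sigma^j(h)\sigma^j(h)+o(\theta^2).$$

Let $(a,\nu,M)$ be an $S$-normal at $h$. Inserting this curve in (3) at $t=0$ gives

$$\langle\nu,D\sigma^j(h)\sigma^j(h)\rangle+\langle M\sigma^j(h),\sigma^j(h)\rangle\ge0.$$

The second condition and (3) give $a+\langle\nu,\bar\alpha(h)\rangle\ge0$. These two inequalities imply (N). ∎
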